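\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}

\newenvironment{proof}{\noindent{\it Proof}\rm.}{\hfill $\Box$}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of~#1.}\rm}{\hfill $\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fundamental gaps control all spectral gaps, with applications to
universal inequalities for eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for generators of symmetric Markov semigroups, a universal
inequality for the first two eigenvalues implies one for every pair of
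consecutive eigenvalues. If $\lambda_2\le(1+\varepsilon)\lambda_1$ on all
subsets with Dirichlet conditions, then
$\lambda_{N+1}-\lambda_N\le39\,\varepsilon^{2/3}\lambda_{N+1}$ for all $N$.
No coordinates, commutators or curvature bounds are assumed, and the
operator need not be local. The reason is that a gap in the spectrum
forces a rapid change of the Faber--Krahn function, for which we find the
sharp exponent. As an application we obtain
$\lambda_{N+1}\le(1+Cd^{-2/3})\lambda_N$, with an absolute constant $C$,
for Schr\"odinger operators with the mean curvature term on manifolds of
dimension $d\ge3$ immersed in any Cartan--Hadamard manifold. The mass
density is arbitrary, and the kinetic energy may be fractional or
relativistic.
\end{abstract}

\section{Introduction}\label{intro}

In \cite{HaSt1,HaSt2} Harrell and Stubbe traced the universal inequalities
of spectral theory back to identities for the commutators of an operator
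$H$ with an auxiliary operator $G$. The prototype is the inequality of
Payne, P\'olya and Weinberger \cite{PPW},
\begin{equation}\label{PPW}
\lambda_{N+1}\le\Big(1+\frac4d\Big)\lambda_N,\qquad N=1,2,\dots,
\end{equation}
for the Dirichlet Laplacian on a bounded domain in $\R^d$. It remains true
for $-\Delta+|h|^2/4$ on a $d$-dimensional manifold immersed in Euclidean
space with mean curvature vector $h$ \cite{EHI,HaSt2}. The method needs an
operator $G$ whose commutators with $H$ are under control everywhere at
once, because the first $N$ eigenfunctions may be spread over many distant
regions. In negative curvature it has accordingly led to results for
hyperbolic space or under curvature pinching \cite{HaMi,ChYa,CZL,Luo}.

The case $N=1$ is much easier. There is only one orthogonality condition,
which can be met by choosing a center of mass \cite{Wei}, and trial
functions adapted to that center then suffice. It is natural to ask
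whether this case, known for all domains, implies the others. For the
sharp Euclidean inequality of Ashbaugh and Benguria \cite{AsBe1},
arguments with nodal domains and degree theory reach $N\le3$ \cite{AsBe2}
and $N=4$ \cite{SoZh}. The recent proof for all $N$ in the plane
\cite{HSZZ} depends on the complex structure. For general Markov
operators, relations between a gap after the $N$th eigenvalue and the
geometry of subsets have been studied in connection with metastability
\cite{Dav1} and higher Cheeger inequalities \cite{LOT}. In those works the
ratio $\lambda_{N+1}/\lambda_N$, or a similar ratio, has to be large in a
way that depends on $N$.

The purpose of this article is to show that the case $N=1$ does imply all
the others, with a loss that is independent of $N$ and of the operator.
Apart from a mild compactness condition, only the Markov property is used.
In Section~\ref{Abstract} we prove that every gap $(a,b)$ in the spectrum,
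however narrow and however high, is accompanied by a subset $U$ with
\[
\lambda_1(U)<b,\qquad
\lambda_2(U)-\lambda_1(U)>\frac{(b-a)^{3/2}}{250\sqrt b}
\]
(see Theorem~\ref{main}). The idea is to take a set of nearly minimal
measure among those whose ground state energy lies below a given level in
the gap. If all fundamental gaps are small, any set can be halved at
little cost in energy. States of appreciably lower energy must then occupy
enormously larger sets, which the heat flow needs a long time to reach.
Hence the ground state of the chosen set has spectrum close to the given
level.

Section~\ref{Ratios} turns this into universal bounds for
$\lambda_{N+1}/\lambda_N$ and for the number of eigenvalues in short
intervals (see Theorems~\ref{ratio} and~\ref{count}). In
Section~\ref{Immersed} we obtain an inequality of the type \eqref{PPW} for
immersions in any simply connected complete manifold of nonpositive
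curvature, with no lower curvature bound and with an arbitrary density
(see Theorem~\ref{geom}). Section~\ref{Nonlocal} treats nonlocal kinetic
energies and operators with band spectrum. The examples of
Section~\ref{Examples} show that the exponent in our estimate for the
Faber--Krahn function is sharp.

The generality has a price. Our bound on the relative gap is of order
$d^{-2/3}$, whereas \eqref{PPW} gives $d^{-1}$ where it applies. We have
not determined whether the order $d^{-1}$ holds in our setting, and we do
not obtain sharp constants.

\section{Some inequalities for Markov generators and their consequences}
\label{Abstract}

Let $(X,m)$ be a $\sigma$-finite measure space and let $H\ge0$ be a
self-adjoint operator on the real space $L^2(X,m)$, with quadratic form
$\E$ and form domain $\D$. In this section and the next we assume:
\begin{itemize}
\item[(M)] $\E$ is a Dirichlet form, that is, $0\le u\le1$ implies
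$0\le e^{-tH}u\le1$;
\item[(C)] either $H$ has compact resolvent, or $e^{-H}$ is bounded from
$L^2$ to $L^\infty$.
\end{itemize}
For a measurable set $U$ let $\D_U$ consist of those $u\in\D$ that vanish
almost everywhere outside $U$. We write
$\lambda_1(U)\le\lambda_2(U)\le\dots$ for the min--max values of $\E$ on
$\D_U$, with $\lambda_k(U)=\infty$ if $\dim\D_U<k$. The {\it Faber--Krahn
function} is the nonincreasing function
\[
\Lambda(s):=\inf\{\lambda_1(U):\ m(U)\le s\},\qquad 0<s<\infty .
\]
Under either alternative in (C), the operator $e^{-H}1_U$ is compact when
$m(U)<\infty$, and its norm tends to zero with $m(U)$. By Jensen's
inequality $\|e^{-H}u\|\ge e^{-\E(u)}$ for unit vectors $u$. Therefore
$\D_U$ is compactly embedded in $L^2$ when $m(U)<\infty$, and
$\Lambda(s)\to\infty$ as $s\to0$. This is the only use of (C).

By a {\it gap} we mean a bounded open interval $(a,b)$ that is disjoint
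from the spectrum $\sigma(H)$ and satisfies $\inf\sigma(H)\le a$.

\begin{theorem}\label{main}
If $(a,b)$ is a gap, then there is a set $U$ of finite measure such that
$\lambda_1(U)<b$ and
\begin{equation}\label{witness}
\lambda_2(U)-\lambda_1(U)>\frac{(b-a)^{3/2}}{250\sqrt b}.
\end{equation}
\end{theorem}

We deduce this from a statement about $\Lambda$ alone.

\begin{theorem}\label{profile}
Let $b,g>0$, and suppose that
\begin{equation}\label{halving}
\Lambda(s/2)\le\Lambda(s)+g\qquad\text{whenever }\Lambda(s)<b .
\end{equation}
Then every gap $(a,b)$ satisfies
\begin{equation}\label{airy}
b-a\le30\,\ell<39\,g^{2/3}b^{1/3},\qquad\text{where}\quad
\ell:=\Big(\frac g{\log2}\Big)^{2/3}b^{1/3}.
\end{equation}
\end{theorem}

The two theorems are linked by the usual nodal domain argument, as in
\cite{AsBe2}.

\begin{lemma}\label{split}
If $m(U)$ and $\lambda_2(U)$ are finite, then $U$ contains disjoint sets
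$U_\pm$ with $\lambda_1(U_\pm)\le\lambda_2(U)$. In particular
$\Lambda(m(U)/2)\le\lambda_2(U)$.
\end{lemma}

\medskip
\begin{proof}
By (M) we have $\E(|u|)\le\E(u)$, or equivalently $\E(u_+,u_-)\le0$.
Choose a first eigenfunction $\phi\ge0$ of $U$ and a second eigenfunction
$\psi$ orthogonal to it. If $\psi$ has one sign, the sets $\{\phi>0\}$ and
$\{\psi\ne0\}$ are disjoint up to a null set and have the required
property. Otherwise
\[
\E(\psi_\pm)\le\pm\E(\psi,\psi_\pm)=\lambda_2(U)\|\psi_\pm\|^2 ,
\]
and we take $U_\pm=\{\pm\psi>0\}$.
\end{proof}

\medskip
To prepare for the proof of Theorem~\ref{profile} we recall three
standard consequences of (M).

First, suppose that functions $f_j$ on $[0,\infty)$ satisfy $f_j(0)=0$ and
$\sum_j|f_j(s)-f_j(s')|^2\le A|s-s'|^2$. Then
\begin{equation}\label{contraction}
\sum_j\E(f_j(u))\le A\,\E(u)\qquad\text{for }0\le u\in\D .
\end{equation}
Indeed, if $u$ is a simple function with values $u_i$ on given disjoint
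sets, then $\langle u,(1-e^{-tH})u\rangle$ is a combination of the
quantities $(u_i-u_k)^2$ and $u_i^2$ with nonnegative coefficients. So
\eqref{contraction} holds for this bounded form, for all $0\le u\in L^2$
by approximation. One then divides by $t$ and lets $t\to0$.

Second, $e^{-tH}$ is a contraction on every $L^p$ and is an analytic
semigroup for $1<p<\infty$ \cite[Section 1.4]{Dav2}. Thus for
$0\le u\in L^1\cap L^\infty$ the integral $\int(e^{-tH}u)^p\,dm$ is
continuous for $t\ge0$, $p>1$, and continuously differentiable for $t>0$.

Third, there is the Stroock--Varopoulos inequality \cite{Var,LiSe}. If
$1<p<\infty$ and $v\ge0$ belongs to the domain of the generator in $L^p$,
then $v^{p/2}\in\D$ and
\begin{equation}\label{SV}
\int v^{p-1}Hv\,dm\ge\frac{4(p-1)}{p^2}\,\E(v^{p/2}).
\end{equation}

The next proposition is the main estimate. That Faber--Krahn inequalities
imply decay of the heat semigroup is due to Grigor'yan \cite{Gri}. His
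argument loses a constant factor in the rate of decay, while here the rate
is needed up to a small relative error. We therefore combine a smooth and
very wide version of the slicing in \cite{BCLS} with Gross's device of a
time-dependent exponent \cite{Gro}.

\begin{proposition}\label{heat}
Let $b,\gamma>0$ and $0\le z\le b$. Put $\theta=(\gamma/b)^{1/3}$ and
$\ell=\theta^2b=\gamma/\theta$. Suppose that $\theta^2\le1/30$ and that
\begin{equation}\label{logprofile}
\Lambda(s)\ge z-\gamma\,(2+\log_+s)\qquad\text{for all }s>0 .
\end{equation}
If $u\in L^2$ vanishes outside a set of measure $1$, then
\begin{equation}\label{decay}
\|e^{-H/(4\ell)}u\|^2\le2\exp\Big(-\frac{z-21\ell}{2\ell}\Big)\|u\|^2 .
\end{equation}
\end{proposition}

\medskip
\begin{proof}
By positivity and density we may assume that $u$ is nonnegative and
bounded, with $\|u\|=1$. Set
\[
v=v(t):=e^{t(z-21\ell)}e^{-tH}u,\qquad \xi:=-\log v^2 .
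\]
Integrals containing $\xi$ are taken over $\{v>0\}$. They converge because
$v\in L^1\cap L^\infty$.

We claim that at any time $t>0$ at which $\|v\|^2\le2$,
\begin{equation}\label{key}
\int v^{p-1}Hv\,dm\ge\int v^p\,(z-20\ell-\gamma\xi_+)\,dm
\qquad\text{for }p=2-2\delta,\quad0\le\delta\le2\theta .
\end{equation}
Note that $p>1$, since $\theta<0.183$. Let $\omega=\pi/(2\theta)$, and let
$\chi(x)=\cos\theta x$ for $|x|\le\omega$ and $\chi(x)=0$ otherwise. The
translates $\chi_j(x)=\chi(x-j\omega)$, $j\in\mathbb Z$, satisfy
\[
\sum_j\chi_j^2=1,\qquad\sum_j\chi_j\chi_j'=0,\qquad
\sum_j(\chi_j')^2=\theta^2
\]
almost everywhere. Hence the functions
$f_j(s)=s\,\chi_j\big((1-\delta)^{-1}\log s\big)$ obey
$\sum_j(f_j')^2=1+\theta^2(1-\delta)^{-2}$. We apply \eqref{contraction}
to $v^{p/2}=v^{1-\delta}$ and use \eqref{SV}, in which the constant equals
$(1-2\delta)/(1-\delta)^2$. This gives
\begin{equation}\label{sliced}
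\int v^{p-1}Hv\,dm\ge\kappa\sum_j\E\big(v^{p/2}\chi_j(\log v)\big),\qquad
\kappa:=\frac{1-2\delta}{(1-\delta)^2+\theta^2}.
\end{equation}
The $j$th function on the right vanishes outside
$S_j=\{|\log v-j\omega|<\omega\}$. Chebyshev's inequality yields
$m(S_j)\le2e^{-2(j-1)\omega}$, while $\xi>-2(j+1)\omega$ on $S_j$. Thus
\[
\log_+m(S_j)\le\xi_++4\omega+1\qquad\text{on }S_j .
\]
By \eqref{logprofile}, the sum in \eqref{sliced} is therefore at least
\[
\int v^p\big(z-\gamma(3+4\omega+\xi_+)\big)\,dm .
\]
Now
\[
0\le1-\kappa=\frac{\delta^2+\theta^2}{(1-\delta)^2+\theta^2}
\le\frac{5\theta^2}{(1-2\theta)^2}\le\frac{25}2\,\theta^2 ,
\]
so that
\[
(1-\kappa)z+\gamma(3+4\omega)\le\Big(\frac{25}2+3\theta+2\pi\Big)\ell<20\ell .
\]
This proves \eqref{key}.

Next let $\delta(t)=2\theta-4\gamma t$, which decreases from $2\theta$ to
$\theta$ as $t$ runs from $0$ to $T=1/(4\ell)$, and consider
\[
I(t):=\int\big(v^2+v^{2-2\delta(t)}\big)\,dm=\int v^2(1+e^{\delta\xi})\,dm .
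\]
H\"older's inequality on the support of $u$ gives $I(0)\le2$. As long as
$\|v\|^2\le2$, we infer from \eqref{key} that
\[
p\int v^{p-1}\partial_tv\,dm\le p\int v^p(\gamma\xi_+-\ell)\,dm
\]
for $p=2$ and for $p=2-2\delta(t)$. Adding the contribution of
$\delta'=-4\gamma$ and dropping a negative term, we obtain
\begin{equation}\label{Iprime}
I'(t)\le\int v^2\Big(-2\ell+2\gamma\xi_+(1+e^{\delta\xi})
-4\gamma\xi e^{\delta\xi}\Big)\,dm .
\end{equation}
Where $\xi\ge0$, the last two terms add up to
$2\gamma\xi(1-e^{\delta\xi})\le0$. Where $\xi<0$, they add up to
\[
4\gamma|\xi|e^{-\delta|\xi|}\le\frac{4\gamma}{e\theta}=\frac{4\ell}e<2\ell .
\]
Thus $I$ decreases as long as $\|v\|^2\le2$. Since $\|v\|^2<I$, this
condition persists up to time $T$ by continuity. The inequality
$\|v(T)\|^2\le2$ is \eqref{decay}.
\end{proof}

\medskip
We now choose the support of $u$. The parameter $E$ below will be needed
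in Section~\ref{Ratios}.

\begin{proposition}\label{window}
Assume \eqref{halving} and define $\ell$ by \eqref{airy}. Let $E\ge0$ and
$a\ge\inf\sigma(H)$, and suppose that $b-a>30\ell+2E$. Then there is a set
$U_0$ of finite measure with $\lambda_1(U_0)<b-2\ell-E$ and the following
property: no unit vector $u\in\D_{U_0}$ with $\E(u)\le b-2\ell$ is
orthogonal to the spectral subspace of $H$ for $(a,b)$.
\end{proposition}

\medskip
\begin{proof}
Let $z=b-2\ell-E$ and $\gamma=g/\log2$. Since $z>\inf\sigma(H)$, some
$w\in\D$ has $\E(w)<z\|w\|^2$. For small $c>0$ the same is true of
$(|w|-c)_+$, which vanishes outside a set of finite measure. Consequently
\[
s_0:=\inf\{s:\Lambda(s)<z\}
\]
is finite, and it is positive by (C). Choose $U_0$ with
$\lambda_1(U_0)<z$ and $m(U_0)<2s_0$. Multiplying $m$ and $\E$ by a common
factor changes neither $H$ nor \eqref{halving}, so we may assume that
\begin{equation}\label{normal}
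m(U_0)=1,\qquad\lambda_1(U_0)<z\le\Lambda(1/2).
\end{equation}
By \eqref{halving} we have $\Lambda(2s)\ge\min\{b,\Lambda(s)-g\}$, and
hence $\Lambda(2^i)\ge z-(i+1)g$ for $i=0,1,\dots$. As $\Lambda$ is
monotone, \eqref{logprofile} follows. Moreover $\theta^2=\ell/b<1/30$,
because $a\ge0$. Proposition~\ref{heat} therefore applies.

Suppose that a unit vector $u\in\D_{U_0}$ with $\E(u)\le b-2\ell$ has a
spectral measure $\nu$ that vanishes on $(a,b)$. Put $D=b-a$. Since
$D\ge2\ell$,
\[
b-\lambda\le D\,e^{(a-\lambda)/(2\ell)}\qquad\text{for }\lambda\notin(a,b).
\]
Integrating with respect to $\nu$ and using \eqref{decay}, we find
\[
2\ell\le D\,e^{a/(2\ell)}\,\|e^{-H/(4\ell)}u\|^2
\le2D\exp\Big(\frac{23\ell+E-D}{2\ell}\Big).
\]
Write $D=2\ell(15+x)$, where $x>E/\ell$. Then
\[
1\le2(15+x)\,e^{-7/2-x/2}\le30\,e^{-7/2}<1 ,
\]
a contradiction.
\end{proof}

\begin{proofof}{Theorem \ref{profile}}
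If $b-a>30\ell$, apply Proposition~\ref{window} with $E=0$ to a ground
state of $U_0$. It follows that $(a,b)$ meets the spectrum. The second
inequality in \eqref{airy} holds because $30(\log2)^{-2/3}=38.3\ldots$
\end{proofof}

\begin{proofof}{Theorem \ref{main}}
Let $g$ be the right side of \eqref{witness}. If there were no such $U$,
Lemma~\ref{split} would give \eqref{halving}. Theorem~\ref{profile} would
then yield $b-a<39\cdot250^{-2/3}(b-a)$, which is false since
$39^3<250^2$.
\end{proofof}

\begin{remark}\rm
Suppose that $m(X)<\infty$ and that $H$ has compact resolvent and a
strictly positive ground state $\phi_1$. Then
$\phi_1^{-1}(H-\lambda_1)\phi_1$ satisfies (M) and (C) on
$L^2(\phi_1^2m)$, and every $\lambda_k(U)$ is simply lowered by
$\lambda_1$. In \eqref{witness} one may therefore replace $\sqrt b$ by
$\sqrt{b-\lambda_1}$.
\end{remark}

\section{Universal inequalities for consecutive eigenvalues}\label{Ratios}

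In this section we suppose that a universal inequality is known for the
first two eigenvalues. That is, for some $\varepsilon>0$,
\begin{equation}\label{first}
\lambda_2(U)\le(1+\varepsilon)\,\lambda_1(U)\qquad
\text{for every set $U$ of finite measure.}
\end{equation}

\begin{theorem}\label{ratio}
If \eqref{first} holds, then every gap $(a,b)$ satisfies
\begin{equation}\label{small}
b-a\le39\,\varepsilon^{2/3}\,b
\end{equation}
and
\begin{equation}\label{large}
b\le11\,(1+\varepsilon)^5a .
\end{equation}
In particular, when the spectrum is discrete these inequalities hold with
$a=\lambda_N$ and $b=\lambda_{N+1}$ for every $N$.
\end{theorem}

Thus a family of operators that is closed under passage to subsets admits
a bound on all the ratios $\lambda_{N+1}/\lambda_N$ if and only if it
admits one on $\lambda_2/\lambda_1$. If the best bound for the first ratio
is close to $1$, so is the best bound for all of them.

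\medskip
\begin{proof}
Put $K=1+\varepsilon$. By Lemma~\ref{split},
$\Lambda(s/2)\le K\Lambda(s)$ for all $s$. Hence \eqref{halving} holds
with $g=\varepsilon b$, and \eqref{small} follows from
Theorem~\ref{profile}.

For \eqref{large} a constant factor may be lost, and the argument of
\cite{Gri} can take the place of Proposition~\ref{heat}. We may assume
$b>2a$. Let $z=b/2$ and choose $U_0$ as in \eqref{normal}. With
$\beta=\log_2K$ we have $\Lambda(s)\ge zK^{-2}s^{-\beta}$ for $s\ge1$. Let
$u\ge0$ be a normalized ground state of $U_0$, and set $w=e^{-tH}u$ and
$y(t)=\|w\|^2$. Then $y\le1$ and $\|w\|_1\le\|u\|_1\le1$. The function
$(w-y/4)_+$ vanishes outside a set of measure at most $4/y$, and its
squared norm is at least $y-\frac y2\|w\|_1\ge y/2$. Therefore
\[
-y'=2\E(w)\ge\Lambda(4/y)\,y\ge zK^{-4}y^{1+\beta},
\]
so that $y^{-\beta}\ge\beta zK^{-4}t$.

On the other hand $\E(u)<b/2$, so at least half of the spectral measure of
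$u$ lies in $[0,a]$, and $y\ge\frac12e^{-2at}$. Thus
$\beta zK^{-4}t\le Ke^{2\beta at}$ for all $t>0$. This forces $a>0$, and
the choice $t=1/(2\beta a)$ gives $b\le4eK^5a$.
\end{proof}

\medskip
We call $\E$ {\it local} if $\E(u,v)=0$ whenever $uv=0$. For local forms
the same proof produces many eigenvalues in a short interval.

\begin{theorem}\label{count}
Suppose that $\E$ is local, that $H$ has compact resolvent, and that
\eqref{first} holds. Then for all $N,n\ge1$,
\begin{equation}\label{countineq}
\lambda_{N+n}-\lambda_N\le
\Big(39\,\varepsilon^{2/3}+2\varepsilon\lceil\log_2n\rceil\Big)\lambda_{N+n}.
\end{equation}
\end{theorem}

\medskip
\begin{proof}
Let $a=\lambda_N$, $b=\lambda_{N+n}$, $g=\varepsilon b$ and
$j=\lceil\log_2n\rceil$. If \eqref{countineq} fails, then
Proposition~\ref{window} applies with $E=jg$. Using Lemma~\ref{split} in
$j$ successive rounds, we find $2^j$ disjoint subsets of $U_0$, each with
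first eigenvalue below $b-2\ell$. By locality,
$\E(u)\le(b-2\ell)\|u\|^2$ on the span of their ground states. This span
has dimension at least $n$, while $(a,b)$ contains at most $n-1$
eigenvalues. It therefore contains a unit vector of the kind excluded by
Proposition~\ref{window}.
\end{proof}

\section{On the eigenvalues of Schr\"odinger operators on immersed
manifolds}\label{Immersed}

Let $\widetilde M$ be a Cartan--Hadamard manifold, that is, a complete,
simply connected Riemannian manifold of nonpositive sectional curvature.
Let $M$ be a smooth $d$-dimensional manifold isometrically immersed in
$\widetilde M$, and let $h$ be the trace of its second fundamental form.
The codimension is arbitrary, and $M=\widetilde M$ is allowed. We denote
by $L$ the Friedrichs extension of $-\Delta+|h|^2/4$ on $C_c^\infty(M)$
and by $\Q$ its quadratic form. Integrals are taken with respect to the
Riemannian volume of $M$.

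Let $\Omega\subset M$ be open and relatively compact, for instance all of
$M$ if $M$ is closed. We consider the Dirichlet problem
\begin{equation}\label{problem}
\Big(-\Delta+\frac{|h|^2}4+V\Big)u=\lambda\,\rho\,u\quad\text{in }\Omega .
\end{equation}
Here $V\ge0$ is locally integrable, and the measurable density $\rho$ lies
between two positive constants, which will not enter the estimates. The
associated form on $L^2(\Omega,\rho\,d{\rm vol})$ is local and satisfies
(M) and (C).

\begin{theorem}\label{geom}
The eigenvalues of \eqref{problem} satisfy \eqref{small}, \eqref{large}
and \eqref{countineq} with
\[
\varepsilon=\frac{4d}{(d-2)^2}\quad\text{if }d\ge3,\qquad\text{and with}
\qquad\varepsilon=\frac4d\quad\text{if }\rho=1\text{ and }d\ge1 .
\]
In particular there is an absolute constant $C$ such that, in both cases
and for every $N$,
\begin{equation}\label{geomratio}
\lambda_{N+1}\le\big(1+Cd^{-2/3}\big)\lambda_N .
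\end{equation}
\end{theorem}

Only the first gap has to be examined, and this is done with classical
tools. For $y\in\widetilde M$ let $Y:M\to T_y\widetilde M$ be the
composition of the immersion with $\exp_y^{-1}$. Put $r=|Y|$ and $F=Y/r$,
and write $Y_\alpha,F_\alpha$ for the components in an orthonormal basis.
The zeros of $r$ are isolated. Inequality \eqref{hardy} below is Hardy's
inequality on submanifolds, cf.\ \cite{Car}.

\begin{lemma}\label{uncertainty}
Let $y\in\widetilde M$, and let $u$ belong to the domain of $\Q$. If $u$
has compact support, then
\begin{equation}\label{heis}
d\int u^2\le2\,\Q(u)^{1/2}\Big(\int r^2u^2\Big)^{1/2}.
\end{equation}
If $d\ge3$, then each $F_\alpha u$ belongs to the domain of $\Q$, and
\begin{equation}\label{isometry}
\sum_\alpha\Q(F_\alpha u)\le\Big(1+\frac{4d}{(d-2)^2}\Big)\Q(u).
\end{equation}
\end{lemma}

\medskip
\begin{proof}
By density it suffices to consider $u\in C_c^\infty(M)$. In nonpositive
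curvature $\exp_y^{-1}$ is smooth and $1$-Lipschitz, and the Hessian of
$\frac12{\rm dist}(y,\cdot)^2$ is at least the metric \cite{BGS}. If $Z$
is the gradient of the latter function in $\widetilde M$, we therefore
have
\begin{equation}\label{comparison}
\sum_\alpha|\nabla Y_\alpha|^2\le d,\qquad
\sum_\alpha|\nabla F_\alpha|^2\le\frac d{r^2},\qquad
|Z|=r,\qquad{\rm div}_MZ\ge d .
\end{equation}
For a smooth vector field $W$ along $M$, the divergence theorem and the
orthogonality of $\nabla u$ and $h$ give
\[
\int u^2\,{\rm div}_MW=-\int u\,\langle2\nabla u+uh,W\rangle
\le2\,\Q(u)^{1/2}\Big(\int u^2|W|^2\Big)^{1/2}.
\]
The choice $W=Z$ proves \eqref{heis}. For $W=Z/(r^2+\eta)$ with $\eta>0$
we have ${\rm div}_MW\ge(d-2)/(r^2+\eta)$ and $|W|^2\le1/(r^2+\eta)$.
Letting $\eta\to0$, we obtain
\begin{equation}\label{hardy}
(d-2)^2\int\frac{u^2}{r^2}\le4\,\Q(u).
\end{equation}
By \eqref{hardy}, the functions $uY_\alpha(r^2+\eta)^{-1/2}$ remain
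bounded in the form norm as $\eta\to0$. Their limit $F_\alpha u$ thus lies
in the form domain. Since $|F|=1$,
\[
\sum_\alpha\Q(F_\alpha u)=\Q(u)+\int u^2\sum_\alpha|\nabla F_\alpha|^2 ,
\]
and \eqref{isometry} follows from \eqref{comparison} and \eqref{hardy}.
\end{proof}

\begin{proofof}{Theorem \ref{geom}}
We verify \eqref{first} for $\E(u)=\Q(u)+\int Vu^2$ by the center of mass
argument of \cite{Wei}. Let $U\subset\Omega$ with $\lambda_1(U)<\infty$,
and let $\phi$ be a ground state of $U$ with $\int\phi^2\rho=1$.

Let $d\ge3$. The function $y\mapsto\int r\,\phi^2\rho$ is continuous and
tends to infinity at infinity, so it has a minimum point. It is
differentiable with gradient $-\int F\phi^2\rho$, because $r$ vanishes
only on a null set. At the minimum point all the functions
$F_\alpha\phi\in\D_U$ are therefore orthogonal to $\phi$, and their
squared norms add up to $1$. By \eqref{isometry},
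\begin{equation}\label{center}
\lambda_2(U)\le\sum_\alpha\E(F_\alpha\phi)
\le\Big(1+\frac{4d}{(d-2)^2}\Big)\lambda_1(U).
\end{equation}

If $\rho=1$, we minimize $\int r^2\phi^2$ instead, so that the functions
$Y_\alpha\phi$ are orthogonal to $\phi$. Testing the equation for $\phi$
with $Y_\alpha^2\phi$ gives
\[
\big(\lambda_2(U)-\lambda_1(U)\big)\int r^2\phi^2
\le\int\phi^2\sum_\alpha|\nabla Y_\alpha|^2\le d .
\]
Together with \eqref{heis} this yields
$\lambda_2(U)\le(1+4/d)\lambda_1(U)$.

Theorems~\ref{ratio} and~\ref{count} now apply. For \eqref{geomratio} we
use \eqref{small} when $39\varepsilon^{2/3}\le1/2$, and \eqref{large} in
the finitely many remaining dimensions.
\end{proofof}

\medskip
The min--max principle converts \eqref{geomratio} into a bound of Reilly
type. For a Euclidean ambient space, sharper bounds of this kind are in
\cite{EHI,HaSt2}.

\begin{corollary}
Let $M$ be closed, of dimension $d$, and immersed in a Cartan--Hadamard
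manifold. Then the eigenvalues $0=\mu_1\le\mu_2\le\dots$ of its
Laplace--Beltrami operator satisfy, for every $N$,
\[
\mu_{N+1}+\frac14\inf|h|^2\le\big(1+Cd^{-2/3}\big)
\Big(\mu_N+\frac14\|h\|_\infty^2\Big).
\]
\end{corollary}

\section{Remarks on nonlocal kinetic energies and on periodic operators}
\label{Nonlocal}

Theorem~\ref{ratio} requires neither locality nor discrete spectrum. We
give one application of each of these features, keeping the notation of
Section~\ref{Immersed}.

Consider a kinetic energy $f(L)$, where $f$ is unbounded and has the form
\begin{equation}\label{bernstein}
f(\lambda)=c\lambda+\int_0^\infty\frac{\lambda}{\lambda+s}\,d\mu(s),
\end{equation}
with $c\ge0$ and a positive measure $\mu$ for which the integral
converges. This class contains $\lambda^\sigma$ for $0<\sigma<1$ and the
relativistic energy $\sqrt{\lambda+m_0^2}-m_0$ \cite{SSV}. The Dirichlet
problem is defined by restricting the form
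\begin{equation}\label{fform}
\E(u)=\|f(L)^{1/2}u\|_{L^2(M)}^2+\int Vu^2
\end{equation}
to functions that vanish almost everywhere outside $\Omega$.

\begin{theorem}\label{relativistic}
If $d\ge3$, the eigenvalues of \eqref{fform} in
$L^2(\Omega,\rho\,d{\rm vol})$ satisfy \eqref{small} and \eqref{large}
with $\varepsilon=4d/(d-2)^2$, and hence also \eqref{geomratio}.
\end{theorem}

\medskip
\begin{proof}
Each operator $L(L+s)^{-1}=1-s(L+s)^{-1}$ defines a Dirichlet form, so (M)
holds. The operators $1_\Omega1_{[0,E]}(L)$ are compact by Rellich's
theorem, and $f(\lambda)\to\infty$, so (C) holds. By the spectral theorem,
\[
\langle u,L(L+s)^{-1}u\rangle=\min_w\Big(\int(u-w)^2+\frac1s\,\Q(w)\Big).
\]
If $w$ is the minimizer for $u$, we use $F_\alpha w$ as a competitor for
$F_\alpha u$. Since $|F|=1$, \eqref{isometry} gives
\[
\sum_\alpha\langle F_\alpha u,L(L+s)^{-1}F_\alpha u\rangle
\le(1+\varepsilon)\,\langle u,L(L+s)^{-1}u\rangle .
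\]
Integration with respect to $\mu$ shows that
$\sum_\alpha\E(F_\alpha u)\le(1+\varepsilon)\E(u)$. The proof of
\eqref{center} now yields \eqref{first}, and Theorem~\ref{ratio} applies.
\end{proof}

\medskip
The next statement covers in particular the band spectrum of a potential
that is periodic under a cocompact group of isometries.

\begin{theorem}\label{periodic}
Let $\widetilde M$ be a Cartan--Hadamard manifold of dimension $d\ge3$,
and let $V\ge0$ be locally integrable. Then every gap $(a,b)$ in the
spectrum of $-\Delta+V$ on $L^2(\widetilde M)$ satisfies
$b\le(1+Cd^{-2/3})\,a$.
\end{theorem}

\medskip
\begin{proof}
The heat kernel of $\widetilde M$ is at most $(4\pi t)^{-d/2}$ \cite{DGM},
and $V$ only decreases it, so (C) holds. The proof of \eqref{center} needs
one change, because $U$ may be unbounded. We fix a point $o$ and minimize
\[
y\mapsto\int\big({\rm dist}(y,x)-{\rm dist}(o,x)\big)\,\phi(x)^2\,dx .
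\]
The difference of distances is at most ${\rm dist}(y,o)$ in absolute
value. It is at least ${\rm dist}(y,o)-2R$ on the ball of radius $R$ about
$o$, and for large $R$ this ball carries three quarters of the mass of
$\phi^2$. So the function is finite and tends to infinity at infinity. Its
gradient is $-\int F\phi^2$, as before.
\end{proof}

\section{Examples}\label{Examples}

We first show that the exponents in Theorem~\ref{profile} cannot be
improved. Let $H$ be the Dirichlet Laplacian of the unit ball of $\R^d$
restricted to radial functions, so that $X=(0,1)$ with the measure of
density $d\,r^{d-1}$. With $\nu=d/2-1$, the first gap has endpoints
$a=j_{\nu,1}^2$ and $b=j_{\nu,2}^2$, the squares of the first two zeros of
the Bessel function $J_\nu$. The Faber--Krahn inequality gives
$\Lambda(s)=a\min\{s,1\}^{-2/d}$. Hence \eqref{halving} holds with
$g=(2^{2/d}-1)\,b$. As $\nu\to\infty$,
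\[
j_{\nu,k}^2=\nu^2+2^{2/3}\alpha_k\,\nu^{4/3}+O(\nu^{2/3}),
\]
where $-\alpha_1=-2.338\ldots$ and $-\alpha_2=-4.087\ldots$ are the first
zeros of the Airy function \cite[\S10.21]{DLMF}. Thus $g\sim\nu\log2$ and
$\ell\sim\nu^{4/3}$, and
\[
\frac{b-a}{\ell}\longrightarrow2^{2/3}(\alpha_2-\alpha_1)=2.77\ldots,
\qquad\text{while}\quad\frac gb\longrightarrow0 .
\]
So \eqref{airy} is sharp up to the value of the constant.

Next let $M$ be the unit sphere in $\R^{d+1}$, with $V=0$ and $\rho=1$.
The eigenvalues of $L$ are $d^2/4+k(k+d-1)$, $k=0,1,\dots$, and the
spherical harmonics of degree less than $k$ span a space of dimension at
most $(d+2)^{k-1}$. For $n=(d+2)^{k-1}$ it follows that
\[
\frac{\lambda_{1+n}}{\lambda_1}-1\ge\frac{4k}d\ge
\frac4d\,\frac{\log n}{\log(d+2)} .
\]
When $\log n$ is of order $d^{1/3}$, the bound $O(d^{-2/3})$ furnished by
\eqref{countineq} is therefore correct up to a factor $\log d$. For $n=1$
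the sphere shows only that $\varepsilon^{2/3}$ in \eqref{small} cannot be
replaced by $o(\varepsilon)$. Whether $O(\varepsilon)$ is always true is
left open. By the first example, a proof would have to use more of
\eqref{first} than its effect on the Faber--Krahn function.

Finally, it matters that $H$ is a scalar Markov generator. If $H\oplus H$
acts on functions with values in $\R^2$, then $\lambda_2(U)=\lambda_1(U)$
for every $U\subset X$, although the spectrum has the same gaps as that
of $H$.

\end{document}
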